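\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}

\title{Anonymous Pricing from Samples: How Many Are Enough?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online resource allocation with $n$ independent, non-identical buyers and $B$ units of each of $m$ resources, where the seller knows the buyers' distributions only through $k$ samples from each. Ghuge, Singla and Wang proved that one sample and a polylogarithmic supply suffice for a competitive ratio of $1-\epsilon$, using prices that change from buyer to buyer. We determine what is needed when the prices must be static and anonymous.

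The answer is a threshold at $B\approx n^{1/(k+1)}$. A supply of $O(\epsilon^{-2}\log(nm/\epsilon))\cdot n^{1/(k+1)}$ allows a ratio of $1-\epsilon$. With a supply of $c\,\delta^2k^{-3}\cdot n^{1/(k+1)}$, for a constant $c>0$, no learner guarantees more than $\delta$, already for $\log m=O(k^2\log n)$. Thus one sample requires a supply of order $\sqrt n$, and a polylogarithmic supply requires $\Theta(\log n/\log\log n)$ samples. If the samples are pooled without labels, the number of samples needed at the optimal supply $\widetilde O(\epsilon^{-2})$ is $\widetilde\Theta(1/\epsilon)$.
\end{abstract}

\section{Introduction}

In online resource allocation, a seller holds $B$ units of each of $m$ resources, and $n$ buyers arrive one at a time. Each buyer brings a menu of options drawn from her own distribution. An option has a value and consumes at most one unit of each resource. The seller serves each buyer on arrival, and is compared with a prophet who sees all menus in advance. When the distributions are known, a supply of $\widetilde O(\epsilon^{-2})$ suffices to obtain a $1-\epsilon$ fraction of the prophet's value. (The tilde hides factors polylogarithmic in $n$, $m$ and $1/\epsilon$.)

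The simplest way to run such a market is to fix, in advance, a price list or a lottery over price lists, and to let every buyer take what she likes best. Such a \emph{static anonymous pricing} is truthful and treats all buyers alike. It needs to know neither who is arriving nor in which order. The prices must still come from somewhere, and usually they come from past data.

Azar, Kleinberg and Weinberg~\cite{akw} modeled this data as a few samples from each distribution. For a single item, Rubinstein, Wang and Weinberg~\cite{rww} showed that one sample yields an optimal guarantee, and their algorithm is a static anonymous price. For general resource allocation, Ghuge, Singla and Wang~\cite{gsw} obtained a ratio of $1-\epsilon$ from one sample and a polylogarithmic supply. Faw, Singla and Wang~\cite{fsw} reduced the supply to $O(\epsilon^{-2}\log(m/\epsilon))$. The prices of~\cite{gsw}, however, vary from buyer to buyer along a schedule tied to the buyers' identities. Teng and Wang~\cite{tw} recently took up the problem of learning anonymous prices in this model. To our knowledge, its sample complexity has remained open:
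\emph{How many samples per buyer does a near-optimal static anonymous pricing require? In particular, is one enough?}

\subsection{Our Results and Techniques}
Our first result shows that no constant number of samples is enough at polylogarithmic supply, even for a constant competitive ratio.

\paragraph{Main Result 1 (Section~\ref{sec:hard}):} \textit{If $B\le \delta^2 n^{1/(k+1)}/(100(k+1)^3)$, then no static anonymous pricing learned from $k$ samples per buyer guarantees a ratio above $\delta$. This holds with $\log m=O(k^2\log n)$, and even if each sample is labeled by its buyer.}

\medskip
We start from an idea of Ezra~\cite{ezra}, developed for the single-choice prophet inequality. The behavior of an algorithm is linear in the law of its samples. It can therefore be transferred between \emph{convex combinations} of instances whose sample laws agree, even if the individual instances are easy to tell apart. We build one convex combination for each choice of a hidden resource, and all of them have exactly the same sample law. The seller cannot find the hidden resource, and cannot afford to protect all candidates with high prices.

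The difficulty is to overload a resource whose demand does not show in the samples. We let the seller's own prices create this demand. The resources are arranged in $k+1$ levels. To protect the first level, the prices must depend on the samples. By a fingerprinting argument in the style of~\cite{tardos,buv,dssuv}, they then correlate with the private randomness of some buyer. Another menu of that buyer responds to this correlation by demanding resources on the second level. Protecting those exposes the third level, and so on. The demand on level $\ell$ can be read only from $\ell$ different menus of the same buyer, so $k$ samples say nothing about level $k+1$.

Our second result shows that the exponent $1/(k+1)$ is exact.

\paragraph{Main Result 2 (Section~\ref{sec:alg}):} \textit{If $B\ge 32\epsilon^{-2}\ln(nm/\epsilon)\cdot n^{1/(k+1)}$, then $k$ labeled samples per buyer suffice to learn a static anonymous pricing with ratio $1-O(\epsilon)$. So do $\lceil k/\epsilon\rceil$ unlabeled samples per buyer.}

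\medskip
The learner runs multiplicative price updates on a short random stream of samples, and outputs the uniform lottery over the prices that it visited. The stream predicts the demand of every buyer who still has an unused sample. It is short enough that only about $n^{1/(k+1)}$ buyers run out.

The two results settle the sample complexity at polylogarithmic supply. Fix $\epsilon$ and $a>2$, and consider the markets with $B\ge\log^a(nm)$. For large $n$, Main Result~2 applies with $k=\lceil\log n/\log\log n\rceil$. Main Result~1 gives hard markets in this class whenever $k+1\le\log n/((3a+4)\log\log n)$. Hence $\Theta(\log n/\log\log n)$ samples are necessary and sufficient. With $O(\log n)$ samples, a supply of $O(\epsilon^{-2}\log(nm/\epsilon))$ is enough.

\paragraph{The Cost of Unlabeled Samples.}
In Section~\ref{sec:pool} we turn to the pooled samples of~\cite{ezra}, and show that a ratio of $1-\epsilon$ requires $B=\Omega(1/(k\epsilon^3))$. At supply $\widetilde O(\epsilon^{-2})$ the unlabeled sample complexity is therefore $\widetilde\Theta(1/\epsilon)$. Ezra imitates the sampling noise of one instance, approximately, by a mixture of less noisy instances. Our proof uses an exact version of this imitation, valid for every $k$.

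Both lower bounds concern static anonymous pricing, and say nothing about anonymous algorithms that adapt to past sales. Main Result~1 also uses menus with many options. We do not know whether it holds for single-minded buyers.

\subsection{Related Work}
For i.i.d.\ and random-order arrivals, a supply of $\widetilde O(\epsilon^{-2})$ suffices without samples~\cite{djsw,krtv,ad}, and $\Omega(\epsilon^{-2}\log m)$ is necessary~\cite{awy}. Ghuge, Singla and Wang~\cite{gsw} proved the same lower bound for known non-identical distributions. The works closest to ours are~\cite{gsw,fsw,tw}. Faw, Singla and Wang~\cite{fsw} also give near-optimal bounds when a random fraction of an adversarial input is revealed in advance. Main Result~1 implies that the single-sample guarantees of~\cite{gsw,fsw} cannot be attained by static anonymous prices.

Hsu et al.~\cite{hsu} studied how prices computed on one market generalize to another, with bounds that are polynomial in $m$. For anonymous pricing at polylogarithmic supply in our model, we are not aware of an earlier sample bound that is independent of $m$, or of a lower bound that excludes a single sample.

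For XOS buyers and unit supply, D\"utting et al.~\cite{dklrs} learned $(2+\epsilon)$-competitive posted prices from polynomially many samples, and Rubinstein and Singla~\cite{rs} obtained this ratio with a mechanism that uses $O(\log\log m)$ samples. Chawla and Dang~\cite{cd}, following~\cite{dklrs}, run an algorithm on the sample and let each real buyer face the state that her own sample faced. An anonymous seller cannot do this.

Fingerprinting codes are due to Boneh and Shaw~\cite{bs} and Tardos~\cite{tardos}. They underlie lower bounds for privacy~\cite{buv,dssuv,bsu} and for adaptive data analysis~\cite{hu}. Lemma~\ref{lem:trace} is a version of the score identity used in this literature; see also~\cite{cwz}. What we add is the encoding of the tests in buyers' best responses, and their nesting in levels that hide one another. Garg et al.~\cite{gpsv} showed that pooling samples from non-identical sources also hurts in distribution testing.

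\section{Preliminaries}
There are $m$ resources, each with supply $B\ge1$. A \emph{request} is a finite set of \emph{options} $(w,a)$, with value $w\ge0$ and consumption $a\in[0,1]^m$. It always contains the null option $(0,0)$. Buyer $t\in[n]$ draws her request independently from an unknown distribution $\cD_t$. We write $\opt$ for the expected value of the best feasible choice of one option per buyer, and assume that it is finite. We write $M_t$ for the largest value in the request of buyer $t$. Since $B\ge1$, we have $\E[M_t]\le\opt$.

A \emph{learner} receives $k$ independent samples from each $\cD_t$. They are \emph{labeled} if the learner is told which buyer each sample came from, and \emph{unlabeled} if it receives only the multiset of all $kn$ samples.

\begin{definition}[Static Anonymous Pricing]
A static anonymous pricing is a distribution $\pi$ over $\mathbb{R}_{\ge0}^m$. Each buyer faces an independent draw $\lambda\sim\pi$. Among the options that fit in the remaining supply, she takes one that maximizes $w-\lambda\cdot a$. Ties are broken by a fixed order in which the null option comes first.
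\end{definition}

The learner may be randomized, so posting one random price vector to all buyers is a special case. We write $\alg$ for the total value obtained. The competitive ratio of a learner is the infimum of $\E[\alg]/\opt$ over all distributions and arrival orders with the given $n,m,B$.

A buyer's \emph{tentative choice} is her best option when the supply is ignored. The \emph{tentative load} of a set of buyers is the total consumption of their tentative choices. We use two facts, both immediate by induction on the arrivals.
\begin{enumerate}
\item[(F1)] If at some time every resource has at least one unit left, then all earlier buyers received their tentative choices.
\item[(F2)] If the tentative load of all buyers is at most $B$ on every resource, then all buyers receive their tentative choices.
\end{enumerate}

\paragraph{Probability definitions and tools.}
The distribution $\mathrm{Lap}(R)$ has density $e^{-|x|/R}/(2R)$ and variance $2R^2$. We use the inequalities of Markov, Chebyshev and Hoeffding, and the following form of Bernstein's inequality.
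\begin{theorem}[Bernstein]\label{thm:bern}
If $X$ is a sum of independent variables in $[0,1]$ and $s>0$, then $\Pr[X\ge\E X+s]\le\exp(-s^2/(2\E X+s))$.
\end{theorem}
We also use Laplace's rule of succession. If $P$ is uniform on $[0,1]$ and $X$ is binomial with parameters $N$ and $P$, then $X$ is uniform on $\{0,\dots,N\}$ and $\E[P\mid X]=(X+1)/(N+2)$.

\section{Hardness of Approximation}\label{sec:hard}
In this section we show that below the threshold $n^{1/(k+1)}$, every learner loses almost all of the value.

\begin{theorem}\label{thm:hard}
Let $k,B\ge1$ be integers, let $\delta\in(0,1)$, and let $n\ge(100(k+1)^3B/\delta^2)^{k+1}$. For some $m\le n^{O(k^2)}$, every learner with $k$ labeled samples per buyer has competitive ratio at most $\delta$.
\end{theorem}

Let $b=\lceil64(k+1)^3B/\delta^2\rceil$. Then $b^{k+1}+B\le n$. Buyers with only the null option can be added freely, so we assume that $n=b^{k+1}+B$. For $\ell\in[k+1]$ we set
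\[
D=n^{24k+40},\qquad S_\ell=n^{12\ell},\qquad m_\ell=S_\ell(bD)^{k+1-\ell},\qquad \gamma_\ell=\frac{n^2}{m_\ell},\qquad \eta=n^{-4}.
\]
We now describe a random instance.

\paragraph{Buyers.}
First come $b^{k+1}$ \emph{early} buyers, who are the leaves of a complete $b$-ary tree. A \emph{group of level $\ell$} is the set of $b^\ell$ leaves below a node of height $\ell$. For $\ell\ge1$ it splits into $b$ \emph{subgroups} of level $\ell-1$. Then come $B$ \emph{late} buyers. Each has a single non-null option, which has value $1$ and consumes one unit of every resource. Thus $\opt\ge B$.

\paragraph{Resources.}
The resources are partitioned into \emph{cells}. A cell of level $\ell$ has $S_\ell$ resources and is \emph{owned} by a group of level $\ell$. There is one cell of level $k+1$, the \emph{root}. For each cell $c$ of level $\ell\ge2$ and each subgroup $G$ of its owners, there is a \emph{block} $\cC(c,G)$ of $D$ cells of level $\ell-1$, all owned by $G$. So level $\ell$ has $m_\ell$ resources, and $m=n^{O(k^2)}$.

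\paragraph{Hidden variables.}
The following are all independent. Each cell has a uniformly random \emph{marked} resource. Each non-root cell $c$ has a parameter $\theta_c\sim\mathrm{Lap}(n^4)$, and \emph{masks} $g_{t,c,i}\sim\mathrm{Lap}(1)$ for each owner $t$ and each $i\in[k+1]$. Owner $t$ \emph{targets} $c$ if
\[
\theta_c+\sum_{i=1}^{k+1}g_{t,c,i}>0 .
\]
Every early buyer targets the root. For a fixed non-root cell, Chebyshev's inequality gives
\begin{equation}\label{eq:tail}
\Pr\Big[\,\big|\textstyle\sum_i g_{t,c,i}\big|\ge n^2\text{ for some owner }t\Big]\le n\cdot\frac{2(k+1)}{n^4}\le n^{-2}.
\end{equation}

\paragraph{Requests.}
For an early buyer $t$, the distribution $\cD_t$ is uniform over $1+k(k+1)\le(k+1)^2$ \emph{types}. Each type is a request that is fixed together with the instance.

There is one type of level $1$. It may take one unit of each resource in any set of marked resources of level-$1$ cells that $t$ targets. Its value is $\gamma_1$ per unit.

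For $2\le\ell\le k+1$ and $i\in[k+1]$ there is a type $(\ell,i)$ of level $\ell$. Let $G$ be the group of level $\ell-1$ that contains $t$. For each level-$\ell$ cell $c$ that $t$ owns, and each resource $s\in c$, the type has a \emph{list} $A_{t,i,s}$ of resources of the block $\cC(c,G)$. Each resource of the block enters the list by an independent fair coin, with one exception:
\begin{quote}
If $t$ targets $c$ and $s$ is marked, then for each $c'\in\cC(c,G)$, the marked resource of $c'$ is in $A_{t,i,s}$ exactly when $g_{t,c',i}<0$.
\end{quote}
An option makes a separate choice for each such cell $c$. It takes either nothing, or one unit of a single resource $s\in c$ together with $\eta$ units of each resource in a subset of $A_{t,i,s}$. Its value is $\gamma_{\ell-1}$ per unit of the resources of level $\ell-1$. The resource $s$ has no value of its own.

We have $\eta\gamma_{\ell-1}m_{\ell-1}=n^{-2}$ and $\gamma_1m_1/S_1\le n^{-2}$. So the early buyers contribute at most $1/n$ in total.

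\medskip
Fix a learner; we may also tell it the types of its samples. Consider the experiment that draws the instance, the samples, the learner's output $\pi$, and one vector $\lambda\sim\pi$. The sampled types are independent of the instance, and we fix them in Lemmas~\ref{lem:root}--\ref{lem:chain}. For each early buyer $t$, let $i_t\in[k+1]$ be an index such that no type $(\ell,i_t)$ is among her $k$ samples.

Call $\lambda$ \emph{cheap} if $\|\lambda\|_1\le1$. A late buyer buys only at cheap prices. For a resource $j$ of level $\ell$, let $F_j=\min\{1,\lambda_j/\gamma_\ell\}$. For a cell $c$, let $F_c$ be the value of $F$ at its marked resource, and let $\bar F_c$ be the average of $F$ over all its resources. Call $c$ \emph{protected} if $F_c=1$. By the choice of $\gamma_\ell$,
\begin{equation}\label{eq:cheap}
\text{if $\lambda$ is cheap, then the average of $\bar F_c$ over the cells of any level is at most $n^{-2}$.}
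\end{equation}

Conditioning on the mark of the root gives $S_{k+1}$ convex combinations of instances. We first show that they have the same sample law.

\begin{lemma}\label{lem:root}
The samples are independent of the mark of the root. Consequently, the probability that $\lambda$ is cheap and the root is protected is at most $n^{-2}$.
\end{lemma}
\begin{proof}
Condition on all marks and all parameters $\theta_c$. The samples of different buyers are then independent, so fix an early buyer $t$. Some level $\ell_0\in[k+1]$ does not occur among her samples. We claim that for each $\ell\ge\ell_0$, her sampled requests of levels at most $\ell$ are independent of her masks of levels at least $\ell$.

A request of level $\ell$ involves only masks of levels $\ell$ and $\ell-1$, so the claim holds for $\ell=\ell_0$. Suppose that it holds for some $\ell\le k$. Condition on the sampled requests of levels at most $\ell$, and on the masks of levels at least $\ell+1$. The latter determine which cells of level $\ell+1$ are targeted. The signs of the masks of level $\ell$ are still independent fair coins, and each decides at most one entry of one list. Hence the lists of level $\ell+1$ are independent and uniformly random, whatever we conditioned on. This proves the claim for $\ell+1$.

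The induction also shows that all sampled lists of levels above $\ell_0$ are uniform, given the sampled requests of levels below $\ell_0$. Those lower requests do not involve the mark of the root. So the law of the samples does not depend on this mark. Therefore
$\E[F_{\rm root}\one_{\rm cheap}]=\E[\bar F_{\rm root}\one_{\rm cheap}]\le n^{-2}$ by~\eqref{eq:cheap}.
\end{proof}

The mark of a cell that nobody targets is hidden as well.

\begin{lemma}\label{lem:low}
If $c$ is a uniformly random cell of level $\ell\le k$, then $\E[F_c\one_{\theta_c<0}\one_{\rm cheap}]\le4n^{-2}$.
\end{lemma}
\begin{proof}
Fix $c$. We have $\Pr[-n^2<\theta_c<0]\le n^{-2}$. Consider a modified experiment with the same random variables, in which nobody targets $c$. By~\eqref{eq:tail}, the probability that $\theta_c\le-n^2$ and the two experiments differ is at most $n^{-2}$.

In the modified experiment, the masks of $c$ serve only to decide list entries for the marked resource of $c$. These entries are independent fair coins, just like those for the other resources of $c$. So the mark of $c$ is independent of $(\theta_c,\lambda)$. Thus $F_c\one_{\theta_c\le-n^2}\one_{\rm cheap}$ and $\bar F_c\one_{\theta_c\le-n^2}\one_{\rm cheap}$ have the same expectation there. Passing to the modified experiment and back gives
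\[
\E[F_c\one_{\theta_c<0}\one_{\rm cheap}]\le\E[\bar F_c\one_{\rm cheap}]+3n^{-2}.
\]
Now average over $c$ and apply~\eqref{eq:cheap}.
\end{proof}

Next we show that prices which correlate with the parameters must correlate with the masks whose lists were not sampled. For a block $\cC$ owned by $G$, and for $t\in G$, let
\[
Y_t=\sum_{c\in\cC}F_c\sgn(g_{t,c,i_t}).
\]

\begin{lemma}\label{lem:trace}
For every block $\cC$ with owners $G$, with probability at least $1-1/n$,
\begin{equation}\label{eq:trace}
\sum_{t\in G}Y_t\ \ge\ \frac1{n^4}\sum_{c\in\cC}F_c\sgn(\theta_c)-\frac{D}{2n^5}.
\end{equation}
\end{lemma}
\begin{proof}
For $c\in\cC$ and $t\in G$ let $y_{t,c}=\theta_c+g_{t,c,i_t}$. By the choice of $i_t$, the samples depend on the variables $\theta_c$ and $g_{t,c,i_t}$ only through these sums. Condition on the sums, and on all the other randomness in the experiment. This fixes $\lambda$ and every $F_c$. The parameters $\theta_c$, for $c\in\cC$, remain independent, with densities
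\[
p_c(\theta)\ \propto\ \exp\Big(-\frac{|\theta|}{n^4}-\sum_{t\in G}|y_{t,c}-\theta|\Big).
\]
Let
\[
X_c=\frac{p_c'(\theta_c)}{p_c(\theta_c)}=\sum_{t\in G}\sgn(g_{t,c,i_t})-\frac{\sgn(\theta_c)}{n^4}.
\]
The density $p_c$ is absolutely continuous and vanishes at infinity, so $\E[X_c]=\int p_c'=0$. Also $|X_c|\le n$. Hence $\sum_cF_cX_c$ has mean zero and variance at most $Dn^2$. It is below $-D/(2n^5)$ with probability at most $4n^{12}/D\le1/n$.
\end{proof}

We now follow a path from the root to level $1$. A \emph{chain} is a sequence
\[
(c_{k+1},G_k,c_k,\dots,G_1,c_1,G_0),
\]
where $c_{k+1}$ is the root, $G_{\ell-1}$ is a subgroup of the owners of $c_\ell$, and $c_{\ell-1}\in\cC(c_\ell,G_{\ell-1})$ for $\ell\ge2$. It is \emph{high} if $\theta_{c_\ell}\ge n^2$ for all $\ell\le k$. It is \emph{hit at level $\ell$} if some buyer in $G_{\ell-1}$ has a type whose tentative choice at $\lambda$ takes one unit of the marked resource of $c_\ell$.

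\begin{lemma}\label{lem:chain}
Draw a uniformly random chain, independently of the experiment. The probability that $\lambda$ is cheap, the chain is high, and the chain is not hit at any level is at most $9k/n$.
\end{lemma}
\begin{proof}
For $\ell\ge2$ write $\cC_\ell=\cC(c_\ell,G_{\ell-1})$. For $t\in G_{\ell-1}$ and $s\in c_\ell$, define
\[
\sigma_{t,s}=\sum_{j}\Big(\one_{j\in A_{t,i_t,s}}-\frac12\Big)(1-F_j),\qquad
\zeta_t=\frac12\sum_{c\in\cC_\ell}\sgn(g_{t,c,i_t}),
\]
where $j$ ranges over the resources of $\cC_\ell$. Let $\xi_{t,s}$ be the part of $\sigma_{t,s}$ that comes from entries decided by coins rather than masks. If $t$ targets $c_\ell$, then
\begin{equation}\label{eq:score}
\sigma_{t,s}=\begin{cases}Y_t/2-\zeta_t+\xi_{t,s}&\text{if $s$ is marked},\\ \xi_{t,s}&\text{otherwise.}\end{cases}
\end{equation}

We exclude the following events, where (c)--(f) range over $\ell=2,\dots,k+1$.
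\begin{enumerate}
\item[(a)] The vector $\lambda$ is cheap and the root is protected. By Lemma~\ref{lem:root}, this has probability at most $n^{-2}$.
\item[(b)] The chain is high, but one of its cells is not targeted by all its owners. By~\eqref{eq:tail}, this has probability at most $kn^{-2}$.
\item[(c)] The cell $c_{\ell-1}$ is protected and has a positive parameter, but fewer than $2D/n$ cells of $\cC_\ell$ have both properties. This has probability at most $2/n$, since $c_{\ell-1}$ is uniform in $\cC_\ell$.
\item[(d)] The vector $\lambda$ is cheap and $\sum_{c\in\cC_\ell}F_c\one_{\theta_c<0}>D/n$. By Lemma~\ref{lem:low} and Markov's inequality, this has probability at most $4/n$.
\item[(e)] Inequality~\eqref{eq:trace} fails for $\cC_\ell$. This has probability at most $1/n$.
\item[(f)] Some $|\xi_{t,s}|$ or $|\zeta_t|$ exceeds $D/n^7$. The coins of the unsampled type $(\ell,i_t)$ are independent of $\lambda$ and of the hidden variables. So each of these at most $2nS_\ell$ sums has mean zero and variance at most $S_{\ell-1}D/4$. The probability is therefore at most $n^{15}S_{k+1}^2/D=1/n$.
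\end{enumerate}
The total is at most $9k/n$. Suppose that none of these events occurs, that $\lambda$ is cheap, and that the chain is high. The root is unprotected. Let $\ell$ be the least level such that $c_{k+1},\dots,c_\ell$ are all unprotected. Let $s$ be the marked resource of $c_\ell$, so that $\lambda_s<\gamma_\ell$.

\paragraph{Case 1: $\ell=1$.}
The buyer in $G_0$ targets $c_1$. Her type of level $1$ values $s$ at $\gamma_1>\lambda_s$ and takes it. So the chain is hit at level $1$.

\paragraph{Case 2: $\ell\ge2$.}
Now $c_{\ell-1}$ is protected. Since (c) and (d) do not occur, $\sum_{c\in\cC_\ell}F_c\sgn(\theta_c)\ge D/n$. By~\eqref{eq:trace}, some $t\in G_{\ell-1}$ has $Y_t\ge D/(2n^6)$. This buyer targets $c_\ell$. By~\eqref{eq:score}, every other resource $s'\in c_\ell$ satisfies
\[
\sigma_{t,s}-\sigma_{t,s'}\ge\frac D{4n^6}-\frac{3D}{n^7}\ge\frac{D}{8n^6}.
\]
Consider her type $(\ell,i_t)$. Its choices for different cells use disjoint resources, so they are optimized separately. If it chooses $r\in c_\ell$, its utility before paying for $r$ is
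\[
U_r=\eta\gamma_{\ell-1}\sum_{j\in A_{t,i_t,r}}(1-F_j)\ \ge0 .
\]
Since $\gamma_{\ell-1}=\gamma_\ell\, n^{12}/(bD)$, we get
\[
U_s-U_{s'}=\eta\gamma_{\ell-1}(\sigma_{t,s}-\sigma_{t,s'})\ge\frac{n^2}{8b}\,\gamma_\ell>\lambda_s .
\]
Thus $U_s-\lambda_s>U_{s'}\ge0$. Choosing $s$ is strictly better than choosing any $s'$ or choosing nothing, so the chain is hit at level $\ell$.
\end{proof}

Different price vectors may hit different chains. It remains to show that randomizing the prices cannot spread the load thinly enough.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Call the instance \emph{balanced} if every block has at least $D/3$ cells with $\theta_c\ge n^2$. A cell has this property with probability at least $0.49$. By Hoeffding's inequality, the instance is unbalanced with probability at most $(bD)^{k+1}e^{-D/25}\le1/n$.

Given a balanced instance, draw a chain from the root downwards, independently of the samples and of $\lambda$. Choose each subgroup uniformly, and choose each cell uniformly among the cells of its block with $\theta_c\ge n^2$. For an unbalanced instance, draw a uniform chain. In the balanced case the chain is high, and no chain is more than $3^k$ times as likely as under the uniform law. So Lemma~\ref{lem:chain} gives
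\begin{equation}\label{eq:nohit}
\Pr[\lambda\text{ is cheap and the chain is not hit}]\le\frac1n+3^k\cdot\frac{9k}n\le\frac{10k}{b}\le\frac\delta4 .
\end{equation}

Call $\pi$ \emph{light} if, given the instance and $\pi$, the early buyers' expected tentative load is at most $16B/\delta$ on every resource. Fix the instance, a light $\pi$, and the cell $c_\ell$. Let $q$ be the conditional probability of a hit at level $\ell$. The group $G_{\ell-1}$ is uniform among $b$ disjoint subgroups and independent of $\lambda$. Each type has probability at least $(k+1)^{-2}$. Hence the expected tentative load on the marked resource of $c_\ell$ is at least $bq/(k+1)^2$, and so
\[
q\le\frac{16(k+1)^2B}{\delta b}\le\frac{\delta}{4(k+1)} .
\]
Summing over the levels and adding~\eqref{eq:nohit}, we obtain
\[
\Pr[\lambda\text{ is cheap and }\pi\text{ is light}]\le\delta/2 .
\]

If $\pi$ is not light, then the early buyers' tentative load on some resource is a sum of independent variables in $[0,1]$ with mean $\mu>16B/\delta$. It is at most $B$ with probability at most $\mu/(\mu-B)^2\le4/\mu\le\delta/4$.

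By (F1), a late buyer is served only if this load is at most $B$ on every resource and her own prices are cheap. So she is served with probability at most $3\delta/4$. Averaged over the instances, $\E[\alg]\le1/n+3\delta B/4\le\delta B$. Some instance therefore has $\E[\alg]\le\delta\cdot\opt$.
\end{proof}

\section{Static Anonymous Pricing Algorithms}\label{sec:alg}
In this section we match the exponent of Theorem~\ref{thm:hard}. Multiplicative price updates go back to~\cite{djsw,ad}, and we use them without normalization as in~\cite{gsw}. Returning a random iterate is the usual online-to-batch conversion~\cite{ccg}.

\begin{theorem}\label{thm:alg}
Let $0<\epsilon\le1/20$. For labeled samples let $h=k$. For unlabeled samples let $h=\lfloor\epsilon k\rfloor$. If $h\ge1$ and
\[
B\ge32\,\epsilon^{-2}\ln(nm/\epsilon)\cdot n^{1/(h+1)},
\]
then there is a learner with competitive ratio at least $1-13\epsilon$. It computes $O(n)$ best responses of sampled requests.
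\end{theorem}

\begin{proof}
If $B\ge n$, zero prices are optimal, so assume that $B<n$. Put
\[
\Lambda=\ln(nm/\epsilon),\qquad T=\Big\lceil\frac{4\Lambda n}{\epsilon^2B}\Big\rceil,\qquad\rho=(1-10\epsilon)\frac Bn .
\]
The assumption on $B$ gives $T/n\le\frac14n^{-1/(h+1)}$.

The learner forms a stream of $2T$ requests. With labels, it repeatedly picks a uniformly random buyer and takes her next unused sample, or a null request if she has none left. Without labels, it draws from the pool uniformly without replacement. In the analysis, the history of the stream includes the labels.

Call a buyer \emph{spent} once she has supplied $h$ requests. Given the history, the next request is a fresh draw from $\cD_t$ with some probability $\omega_t$, and is null with the remaining probability. These probabilities satisfy
\begin{equation}\label{eq:omega}
\omega_t\le\frac{1+\epsilon}n\quad\text{for all }t,\qquad\omega_t\ge\frac{1-\epsilon}n\quad\text{if $t$ is not spent}.
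\end{equation}
With labels this is clear. Without labels, $\omega_t\le k/(kn-2T)$ and $2T\le n/2\le\epsilon kn/2$, while $\omega_t\ge(k-h)/(kn)$ if $t$ is not spent.

Let $z$ be the largest value of any option in the first $T$ requests. Call a request \emph{small} if all its values are at most $z$. Set $\lambda_{1,j}=\epsilon^2z/(mn)$ for every $j$. For $r=1,\dots,T$, let $a_r$ be the consumption of the tentative choice of request $T+r$ at prices $\lambda_r$ if this request is small, and let $a_r=0$ otherwise. Update
\[
\lambda_{r+1,j}=\lambda_{r,j}\big(1+\epsilon(a_{r,j}-\rho)\big).
\]
The output $\pi$ is uniform over $\lambda_1,\dots,\lambda_T$. Summing the updates gives
\begin{equation}\label{eq:pot}
\sum_{r=1}^T\lambda_r\cdot a_r=\rho\sum_{r=1}^T\|\lambda_r\|_1+\frac{\|\lambda_{T+1}\|_1-\|\lambda_1\|_1}{\epsilon}.
\end{equation}

We prove three claims about the real buyers.
\begin{enumerate}
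\item Their tentative choices have expected total value at least $(1-12\epsilon)\opt$.
\item With probability at least $1-3me^{-2\Lambda}$ over the stream, their expected tentative load is at most $(1-3\epsilon)B$ on every resource.
\item The expected value lost to the supply constraints is at most $\epsilon\cdot\opt$.
\end{enumerate}
Claims 1 and 3 give the theorem, and Claim 2 is used to prove Claim 3.

\paragraph{Proof of Claim 1.}
By~\eqref{eq:omega}, $\E[z]\le(1+\epsilon)T\cdot\opt$. In particular, all prices have finite expectation. We split the value of a tentative choice into utility and payment.

At a fixed price vector $\lambda$, each buyer could take her option in the hindsight optimum. So the expected total utility is at least $\opt-B\|\lambda\|_1$. It is also nonnegative. Hence it is at least $\beta(\opt-B\|\lambda\|_1)$, where $\beta=(1-10\epsilon)/(1+\epsilon)\ge1-11\epsilon$. Let $P=\frac1T\sum_r\E\|\lambda_r\|_1$. The expected total utility under $\pi$ is then at least $\beta\,\opt-\beta BP$.

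By~\eqref{eq:omega}, the expected total payment at prices $\lambda_r$ is at least $\frac{n}{1+\epsilon}\E[\lambda_r\cdot a_r]$. By~\eqref{eq:pot}, the expected total payment under $\pi$ is therefore at least
\[
\frac n{1+\epsilon}\Big(\rho P-\frac{\epsilon\,\E[z]}{nT}\Big)\ge\beta BP-\epsilon\cdot\opt .
\]
Adding the two bounds proves the claim.

\paragraph{Proof of Claim 2.}
We bound the loads of the spent buyers, of the requests that are not small, and of the rest.

Let $q=\lceil\epsilon B/2\rceil$. Take a union bound over $q$ buyers and $h$ positions in the stream for each. The probability that at least $q$ buyers are spent is at most
\[
\binom nq\Big(\frac{3T}n\Big)^{hq}\le\Big(\frac{e\,n^{1/(h+1)}}{q}\Big)^q\le e^{-q}\le e^{-2\Lambda}.
\]
Otherwise, the spent buyers contribute at most $\epsilon B/2$ to each load.

Let $z^*$ be the least $x\ge0$ with $\sum_t\Pr[M_t>x]\le\epsilon B$. If $z\ge z^*$, the requests that are not small contribute at most $\epsilon B$ to each expected load. If $z^*>0$, then $\sum_t\Pr[M_t\ge z^*]\ge\epsilon B$. In that case, while fewer than $q$ buyers are spent, each request of the stream contains a value of at least $z^*$ with conditional probability at least $\epsilon B/(4n)$. So the probability that $z<z^*$ and fewer than $q$ buyers are spent is at most $e^{-\epsilon BT/(4n)}\le e^{-2\Lambda}$.

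Now fix a resource $j$, and let $L=\sum_ra_{r,j}$. We show that
\begin{equation}\label{eq:train}
(1-\epsilon)L\le(1+\epsilon)\rho T+2\Lambda/\epsilon .
\end{equation}
If $z=0$, every small request takes the null option, so $L=0$. Suppose that $z>0$. A small request pays at most $z$, so~\eqref{eq:pot} gives $\|\lambda_{T+1}\|_1\le\|\lambda_1\|_1+\epsilon Tz$. Hence $\lambda_{T+1,j}/\lambda_{1,j}\le m+Tmn/\epsilon\le e^{2\Lambda}$. On the other hand, $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, and $(a_{r,j}-\rho)^2\le a_{r,j}+\rho$. So the logarithm of this ratio is at least $\epsilon(L-\rho T)-\epsilon^2(L+\rho T)$. This proves~\eqref{eq:train}.

Let $\hat L$ be the sum over $r$ of the expectation of $a_{r,j}$ given the preceding history. For $a\in[0,1]$ we have $e^{-\epsilon a}\le1-\epsilon(1-\epsilon)a$. It follows that $\E\exp(\epsilon(1-\epsilon)\hat L-\epsilon L)\le1$. Thus $(1-\epsilon)\hat L\le L+2\Lambda/\epsilon$, except with probability $e^{-2\Lambda}$. When this holds, \eqref{eq:omega} and~\eqref{eq:train} bound the expected load on $j$ from small requests of unspent buyers by
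\[
\frac{n\hat L}{(1-\epsilon)T}\le\frac{(1+\epsilon)\rho n+4\Lambda n/(\epsilon T)}{(1-\epsilon)^3}\le\frac{1-8\epsilon}{1-3\epsilon}\,B\le(1-5\epsilon)B .
\]
Adding the three contributions and taking a union bound over $j$ proves the claim.

\paragraph{Proof of Claim 3.}
Let $\mathcal{E}_t$ be the event that the tentative load of the buyers other than $t$ exceeds $B-1$ on some resource. Given the stream, the tentative choices are independent. By Claim~2 and Theorem~\ref{thm:bern} with $s=2\epsilon B$,
\[
\Pr[\mathcal{E}_t]\le3me^{-2\Lambda}+me^{-\epsilon^2B}\le4me^{-2\Lambda}\le\epsilon/n .
\]
Outside $\mathcal{E}_t$, buyer $t$ receives her tentative choice in every arrival order, by (F2). The event $\mathcal{E}_t$ is independent of $M_t$. So the expected loss is at most $\sum_t\E[M_t]\Pr[\mathcal{E}_t]\le\epsilon\cdot\opt$.
\end{proof}

\section{Hardness for Unlabeled Samples}\label{sec:pool}
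Theorem~\ref{thm:alg} pays a factor of $1/\epsilon$ in the number of samples when labels are missing. In this section we show that this is necessary up to logarithmic factors, even for single-minded buyers.

\begin{theorem}\label{thm:pool}
Let $k\ge1$ and $L\ge10^8$ be integers, and let $\epsilon=1/(40000\,kL)$. There are $n,m\le4k^2L^3$ and $B\ge k^2L^3/2=\Omega(1/(k\epsilon^3))$ for which every learner with $k$ unlabeled samples per buyer has competitive ratio less than $1-\epsilon$.
\end{theorem}

Let $K$ be the power of two in $[k^2L^2,2k^2L^2)$. Let $H$ be a $K\times K$ Hadamard matrix whose first row is all ones. For $j=2,\dots,K$ there are two resources, $(j,+)$ and $(j,-)$, each with supply $B=KL/2+1$. Complementary pairs of this kind also appear in the lower bound of~\cite{awy}.

A request of \emph{class} $c\in[K]$ has one non-null option. It has value $1$ and consumes $(1\pm H_{jc})/2$ of resource $(j,\pm)$. Each class has $L$ buyers who always make this request. It also has $L$ \emph{variable} buyers, each of whom makes it with some probability and is null otherwise. One last buyer has value $KL$ for one unit of every resource. Serving her and $L$ requests of each class is feasible, so $\opt\ge2KL$.

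We draw the probabilities of the variable buyers independently for each class, from one of two priors. In both, $P$ is uniform on $[0,1]$.
\begin{itemize}
\item \emph{Prior 0.} Draw $J$ uniformly from $\{0,\dots,L-1\}$. Then $J$ buyers have probability $1$, one has probability $P$, and the rest have probability $0$.
\item \emph{Prior 1.} With probability $\frac{kL+1}{L(k+1)}$, all $L$ buyers have probability $P$. Otherwise, draw $J$ uniformly from $\{1,\dots,L-1\}$. Then $J$ buyers have probability $1$ and the rest have probability $0$.
\end{itemize}
For one class, let $x$ be the number of non-null samples of its variable buyers, and let $N$ be the number of its real requests. Under Prior $i$, write $\E[N\mid x]=L+x/k+s_i(x)$. Put
\[
\phi=s_1-s_0,\qquad\psi(x)=\frac L{L+x/k}.
\]
The seller would like to accept a $\psi(x)$ fraction of the class. The next lemma says that the two priors look the same, and yet this fraction leads to different sales.

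\begin{lemma}\label{lem:mix}
The count $x$ has the same law under both priors. Moreover, $|s_0|,|s_1|\le1/k$ and $\E[\phi(x)\psi(x)]\ge1/(36k)$.
\end{lemma}
\begin{proof}
Under Prior 0, $x=kJ+y$ with $y$ uniform on $\{0,\dots,k\}$. So each point of $\{0,\dots,kL\}$ has mass $\frac1{L(k+1)}$, and each of $k,2k,\dots,(L-1)k$ has this mass a second time. These two parts are exactly the two branches of Prior 1.

By the rule of succession, $s_0(x)$ is the conditional expectation of $\frac{k-2y}{k(k+2)}$ given $x$. This quantity has absolute value at most $1/k$, and has mean zero given $J$. Also $|\psi(kJ+y)-\psi(kJ)|\le1/L$. Hence $\E[s_0\psi]\le1/(kL)$.

Under Prior 1, the corresponding quantity is $\frac{kL-2x}{k(kL+2)}$ in the first branch and $0$ in the second. So $|s_1|\le1/k$. With $u=x/(kL)$, we have
\[
\psi(x)-\psi(kL-x)=\frac{1-2u}{(1+u)(2-u)},\qquad\sum_{x=0}^{kL}(1-2u)^2=\frac{(kL+1)(kL+2)}{3kL}.
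\]
Pairing $x$ with $kL-x$ and using $(1+u)(2-u)\le9/4$ gives
\[
\E[s_1\psi]\ge\frac1{L(k+1)}\cdot\frac{kL}{k(kL+2)}\cdot\frac29\sum_{x=0}^{kL}(1-2u)^2=\frac{2(kL+1)}{27kL(k+1)}\ge\frac1{27k}.
\]
Subtracting the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pool}]
Suppose that some learner has ratio at least $1-\epsilon$. Let $g_c$ be the probability under $\pi$ that a request of class $c$ tentatively buys, and let $Z_c$ be the number of such purchases. The pool is determined by the counts $x=(x_c)_c$. By Lemma~\ref{lem:mix}, the pair $(x,\pi)$ has the same law under both priors.

Each request of a class uses exactly one resource of every pair. So $\alg\le2KL$ always, and $\alg\le KL+2$ if the last buyer is not served. Put $\Delta=32\epsilon KL=K/(1250k)$, and call a run \emph{successful} if $\alg\ge2KL-\Delta$. By Markov's inequality, a run fails with probability at most $1/16$ under each prior.

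In a successful run the last buyer is served. By (F1), we then have $\sum_cZ_c\ge KL-\Delta$, and $\sum_cZ_c+|\sum_cH_{jc}Z_c|\le KL$ for all $j\ge2$. Therefore
\begin{equation}\label{eq:rows}
\Big|\sum_cH_{jc}(Z_c-L)\Big|\le\Delta\qquad\text{for all }j\in[K].
\end{equation}

Given $(x,\pi)$, the variables $Z_c$ are independent under either prior. Their conditional variances have expectation at most $L$, because
\[
\E\big[(Z_c-g_c(L+x_c/k))^2\big]\le\E\big[(Z_c-g_cN_c)^2\big]+\E\big[(N_c-L-x_c/k)^2\big]\le\frac L2+\frac L2 .
\]
We can thus fix a pair $(x,\pi)$ with the following properties.
\begin{itemize}
\item Under both priors, the conditional probability of success is at least $1/2$. This excludes probability at most $2/8$.
\item Under both priors, the conditional variances sum to at most $16KL$. This excludes probability at most $2/16$.
\item $\sum_c\phi(x_c)\psi(x_c)\ge K/(72k)$. By Lemma~\ref{lem:mix} and Chebyshev's inequality, this excludes probability at most $4\cdot72^2/K\le1/8$.
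\end{itemize}

Let $d^{\,i}_c=g_c(L+x_c/k+s_i(x_c))-L$ be the conditional mean of $Z_c-L$ under Prior $i$. Apply Chebyshev's inequality to each row of~\eqref{eq:rows} separately. This gives
\[
\|Hd^{\,i}\|_\infty\le\Delta':=\Delta+6\sqrt{KL}\le0.0014\,K/k\qquad(i=0,1).
\]
Since $H^{\top}H=KI$, we get $\|d^{\,0}\|_2\le\Delta'$. View $\phi$ and $\psi$ as vectors indexed by the classes. Then
\[
\|g-\psi\|_2\le\frac{\Delta'+\sqrt K/k}L\le\frac{2\Delta'}L,\qquad\|\phi\|_2\le\frac{2\sqrt K}k\le3L .
\]
The first row of $H$ now yields
\[
2\Delta'\ \ge\ \sum_c(d^{\,1}_c-d^{\,0}_c)=\phi\cdot\psi+\phi\cdot(g-\psi)\ \ge\ \frac K{72k}-6\Delta'.
\]
So $\Delta'\ge K/(576k)>0.0017\,K/k$, a contradiction.
\end{proof}

\end{document}
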